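\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Odd or Even: the Finite XXZ Chain to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This letter treats the periodic XXZ chain for \textbf{every} $-1<\Delta<1$
and for a number of sites $N$ of \textbf{either parity}. Put $\Delta=\cos\eta$
and $M=(\pi-\eta)/\eta$. I prove that the ground state energy per site and the
nearest-neighbour correlators have complete asymptotic expansions in the powers
$N^{-2-2j-4Mk}$, with logarithms. The three leading coefficients are found in
closed form. This proves, for the ground state, a formula that Lukyanov obtained
from effective field theory. At $\Delta=-1/2$ Stroganov found
$\langle\sigma^z_j\sigma^z_{j+1}\rangle=-\frac12+\frac32N^{-2}$ for odd $N$.
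For even $N$ the answer is
$-\frac12-(3-\pi/\sqrt3)N^{-2}-\frac38N^{-4}\log^2N+\dots$.
Stroganov's case is shown to be \textbf{the only one} in which both
correlators have the form $A+A'/N^2$ for infinitely many $N$.
\end{abstract}

\hfill The truth is rarely pure and never simple.

\hfill (Oscar Wilde)

\bigskip

In 2000 Stroganov \cite{S} studied the chain
\begin{equation}\label{H}
H=-\sum_{j=1}^N\{\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}
+\Delta\,\sigma^z_j\sigma^z_{j+1}\},\qquad \vec\sigma_{N+1}=\vec\sigma_1,
\end{equation}
at $\Delta=-1/2$ with $N$ odd. For the state of energy $-3N/2$ he obtained
\begin{equation}\label{Str}
C^\parallel\equiv\langle\sigma^z_j\sigma^z_{j+1}\rangle=-\frac12+\frac3{2N^2},
\qquad
C^\perp\equiv\langle\sigma^x_j\sigma^x_{j+1}\rangle=\frac58+\frac3{8N^2}.
\end{equation}
This state was later proved to be the ground state \cite{YF}. The formulas have
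been extended to longer segments \cite{NCC,Ca} and to the XYZ chain \cite{HR},
always at the same special crossing parameter. They say nothing about periodic
chains of even length, or about other values of $\Delta$. That problem has been
approached along \textbf{three lines}.

\textbf{The first} is the rigorous analysis of the Bethe equations. Kozlowski
\cite{Ko} proved expansions to all orders at nonzero magnetization per site. In
the ground state, however, the magnetization vanishes and the outer Bethe roots
run off to infinity. The best estimate I know there \cite{DKKMT} controls sums
over the roots up to $O(1)$, while the first finite-size correction to the
energy is of order $1/N$.

\textbf{The second} uses nonlinear integral equations \cite{KBP,DdV}. They
describe each edge of the root distribution by a ``kink'', under assumptions on
the location of zeros. Recently Ashok, Primi and Tateo \cite{APT} coupled two
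such kinks for a twisted chain at one special anisotropy. They obtained a series
in $1/N$ and checked it numerically.

\textbf{The third} is effective field theory. The exponents of the corrections
were identified in \cite{WE,ABB}. Lukyanov \cite{L} found the first amplitudes
by postulating an effective Hamiltonian and matching its couplings. I know of no
proof of his formula.

\textbf{The main result of this letter is a proof of the expansion to all
orders, for all $-1<\Delta<1$ and both parities, in a form that can be
differentiated and so gives the correlators.} To state it, put
\begin{gather*}
N=2n+2s,\quad s\in\{0,\tfrac12\},\qquad \Delta=\cos\eta,\quad \gamma=\pi-\eta,
\quad 0<\eta<\pi,\\
M=\frac\gamma\eta,\qquad \mu=\frac\pi{2\gamma}=\frac{M+1}{2M},\qquad
v=\frac{2\pi\sin\gamma}{\gamma},\qquad
b=\frac{\sqrt\pi\,\Gamma(\mu+\frac12)}{\Gamma(\mu+1)} .
\end{gather*}
Let $E_N(\eta)$ be the ground state energy, and let
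$$
e_\infty(\eta)=-\cos\eta-2\sin\eta\int_{-\infty}^\infty
\frac{\sinh\eta x\;dx}{\sinh\pi x\,\cosh\gamma x}
$$
be the energy per site of the infinite chain \cite{YY}.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $s$. There are functions
$c_{jk}(\eta)$, $j,k\ge0$, meromorphic near $(0,\pi)$ and regular at irrational
$M$, with the following property. Given $\eta_0\in(0,\pi)$ and $B\ge0$, put
$M_0=M(\eta_0)$ and
$$
F_N(\eta)=\sum_{2j+4M_0k\le B}c_{jk}(\eta)\,N^{-1-2j-4Mk}.
$$
Then the poles of $F_N$ at $\eta_0$ cancel, and for some $\epsilon>0$
\begin{equation}\label{main}
E_N(\eta)=Ne_\infty(\eta)+F_N(\eta)+O(N^{-1-B-\epsilon}),
\end{equation}
uniformly for $\eta$ near $\eta_0$. This relation can be differentiated in
$\eta$ with the same error.}

\medskip
When poles cancel they leave powers of $\log N$ behind. The coefficients
$c_{00}$, $c_{10}$, $c_{01}$ are given in (\ref{J}) and (\ref{c}) below. Theorem
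2, at the end, shows that (\ref{Str}) has no analogue anywhere else.

The proof has four steps. \textbf{Firstly} we construct the kink from an
anharmonic oscillator. \textbf{Then} we show that it is a nondegenerate solution
of its integral equation. \textbf{Next} we glue two kinks into the exact ground
state and expand. \textbf{Lastly} we compute the coefficients.

\bigskip
\textbf{Our starting point} is the Bethe ansatz. By the Perron--Frobenius
theorem, the lowest level in each sector of $S^z$ is simple and has a positive
eigenvector. Symmetrizing this vector under spin reversal shows that $E_N$ is
attained in the sector $\prod_j\sigma^x_j=1$. In the $\sigma^x$ basis $H$ flips
neighbouring pairs with amplitudes $-(1\pm\Delta)<0$, so the lowest level of
that sector is simple too (compare \cite{AL}). Its value of $(S^z)^2$ is
therefore independent of $\Delta$, and at $\Delta=0$ it is $s^2$. Hence $E_N$ is
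the lowest level with $S^z=s$, and as in \cite{S},
\begin{equation}\label{HF}
C^\parallel=\frac{E_N'(\eta)}{N\sin\eta},\qquad
C^\perp=-\frac{E_N}{2N}-\frac\Delta2\,C^\parallel .
\end{equation}

Put $p(t)=2\arctan(\cot\frac\gamma2\tanh\frac{\gamma t}\pi)$ and
$\theta(t)=2\arctan(\cot\gamma\tanh\frac{\gamma t}\pi)$. The Bethe equations with
consecutive quantum numbers, and the corresponding energy, are \cite{YY}
\begin{gather}
Z(t_j)=(2j-1)\pi,\qquad Z(t)=Np(t)-\sum_{k=1}^n\theta(t-t_k)+\pi n,\label{BE}\\
E=-N\Delta-v\sum_{j=1}^np'(t_j).\nonumber
\end{gather}
Let $\kappa=\theta'/2\pi$ and $\hat f(\omega)=\int e^{i\omega t}f\,dt$. Then
$$
\hat\kappa=\frac{\sinh(\mu-1)\pi\omega}{\sinh\mu\pi\omega},\qquad
\widehat{p'}=2\pi\,\frac{\sinh(\mu-\frac12)\pi\omega}{\sinh\mu\pi\omega}.
$$
Thus $\theta'$ is a positive semidefinite kernel for $M\le1$, while $\theta'<0$
for $M>1$. Define an even kernel $K$ by
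$$
\hat K=\frac{\hat\kappa}{1+\hat\kappa}
=\frac12\Bigl(1-\frac{\tanh(\pi\omega/2)}{\tanh(\pi\omega/2M)}\Bigr).
$$
We have $(1+\kappa*)(1-K*)=1$, $(1-K*)p'=\sech t$ and $1-\hat K>0$. The kernel
$K$ is holomorphic in $\eta$, and it is analytic and exponentially decaying in a
strip around the real $t$ axis. Shifting the Fourier contour gives, in this
strip,
\begin{equation}\label{tail}
K(t)=\sum_{\re a<A}k_ae^{-at}+O(e^{-A\re t}),\qquad
k_a=\begin{cases}-\frac1\pi\cot\frac{\pi a}{2M},&a=1,3,5,\dots\\[3pt]
\frac M\pi\tan\frac{\pi a}2,&a=2M,4M,\dots\end{cases}
\end{equation}
Here no exponent has real part $A$, and the two families of exponents are
assumed not to meet below $A$.

Call a smooth real function $Z$ \textit{regular} if it lies in $(-\pi,\pi)$ near
$-\infty$ and $Z'>0$ wherever $Z$ is an odd multiple of $\pi$. These points
$t_1<t_2<\dots$ then satisfy $Z(t_j)=(2j-1)\pi$. We attach to $Z$ the bounded
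sawtooth function $S(t)=Z(t)-2\pi\,\#\{j:t_j<t\}$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $Z$ be regular, with
$Z(t)+Z(-t)=2\pi n$ and
\begin{equation}\label{NLIE}
Z=2N\arctan e^t-\pi s+K*S .
\end{equation}
Then $t_1,\dots,t_n$ solve (\ref{BE}), and $H$ has in the sector $S^z=s$ the
eigenvalue}
\begin{equation}\label{En}
E=Ne_\infty+\frac v{2\pi}\int S(t)\,\frac{\sinh t}{\cosh^2t}\,dt .
\end{equation}

\noindent\textit{Proof.} By the symmetry there are exactly $n$ points $t_j$,
placed symmetrically. Differentiate (\ref{NLIE}), use
$S'=Z'-2\pi\sum_j\delta_{t_j}$ and apply $1+\kappa*$. This gives
$Z'=Np'-\sum_k\theta'(t-t_k)$, and the symmetry fixes the constant in
(\ref{BE}).

The squared norm of the Bethe vector is a nonzero multiple of the determinant of
the Gaudin matrix $Z'(t_j)\delta_{jk}+\theta'(t_j-t_k)$ \cite{Kor}. This matrix
is positive definite for $M\le1$. For $M>1$ it is strictly diagonally dominant,
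with row sums $Np'(t_j)$. So the vector is nonzero. Finally,
$$
2\pi\sum_jp'(t_j)=\int p'\,(Z'-S')\,dt=\int(Np'-S')\sech t\,dt .
$$
Parseval's formula and an integration by parts give (\ref{En}). $\square$

\bigskip
\textbf{Firstly} we construct the kink. Put $t=\tau-L$ with $L=\log2N$. As
$N\to\infty$, equation (\ref{NLIE}) formally becomes
\begin{equation}\label{kink}
Z_0=e^\tau-\pi s+K*S_0 .
\end{equation}
The link between this equation and anharmonic oscillators is the ODE/IM
correspondence of \cite{DT,BLZ}. We need it for all $M>0$, together with
regularity, so I give a derivation.

\medskip\noindent\textbf{Lemma 2.} \textit{Equation (\ref{kink}) has a regular
solution with the following properties, which hold locally uniformly in $M$. It
is analytic in a strip $|\im\tau|\le\delta_0$ and continuous in $(\tau,M)$. In
this strip $Z_0\to-2s\eta$ exponentially fast at $-\infty$, and
$Z_0=e^\tau-\pi s+o(1)$ at $+\infty$. For $M>1$ one has
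$Z_0'(\tau)=-\sum_j\theta'(\tau-\tau_j)$, where $Z_0(\tau_j)=(2j-1)\pi$.}

\medskip\noindent\textit{Proof.} (a) \textit{Definition.} Consider
\begin{equation}\label{ODE}
\varphi''=(s^2+P)\,\varphi,\qquad P(y)=e^{2y}(e^{2My}-\lambda).
\end{equation}
Let $\psi$ be the solution with $\psi\sim e^{sy}$ as $\re y\to-\infty$. Fix an
integer $j_0>\mu$ and put
$$
d_j=M+1-2Mj,\qquad
\Xi(y)=\sum_{j=0}^{j_0}\binom{1/2}{j}(-\lambda)^j\,\frac{e^{d_jy}-1}{d_j},
$$
where the fraction means $y$ if $d_j=0$. The standard Volterra construction
\cite{Ol,DM} gives a solution $\chi_0\sim e^{-(M+1)y/2-\Xi(y)}$ as
$\re y\to+\infty$ with $|\im y|<3\eta/2$. Both solutions are continuous in $M$,
and entire of finite order in $\lambda$.

Write $W[f,g]=fg'-f'g$ and $D(\lambda)=W[\chi_0,\psi]$. The zeros $\lambda_j$ of
$D$ are the eigenvalues of a positive self-adjoint problem, so $\lambda_j>0$. At
a zero, $D'=-\int\chi_0\psi\,e^{2y}dy$.

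Equation (\ref{ODE}) is invariant under
$(y,\lambda)\to(y-i\eta,\lambda e^{-2i\gamma})$. Put
$$
r(\lambda)=\sum_{j=0}^{j_0}\binom{1/2}{j}\frac{(-\lambda)^j}{d_j},\qquad
q(\lambda)=r(\lambda)+r(\lambda e^{-2i\gamma}).
$$
The polynomial $q$ stays regular when $d_j\to0$, because then
$e^{-2i\gamma j}\to-1$. The solution
$\chi_+=-ie^{-q(\lambda)}\chi_0(y-i\eta,\lambda e^{-2i\gamma})$ behaves as
$e^{-(M+1)y/2+\Xi(y)}$ for $|\im y-\eta|<3\eta/2$. In particular it decays for
$|\im y-\eta|<\eta/2$. Let
$\chi_-(y,\lambda)=\overline{\chi_+(\bar y,\bar\lambda)}$. Then
$W[\chi_0,\chi_\pm]=2$. Define $Z_0$ by $e^\tau=b\lambda^\mu$ and
\begin{equation}\label{Z0}
e^{iZ_0}=-\frac{W[\chi_-,\psi]}{W[\chi_+,\psi]}
=e^{q(\lambda)-\bar q(\lambda)-2is\eta}\,
\frac{D(\lambda e^{2i\gamma})}{D(\lambda e^{-2i\gamma})},\qquad
Z_0|_{\lambda=0}=-2s\eta .
\end{equation}
Here $\bar q$ has the conjugate coefficients. This function is real for
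$\lambda\ge0$. It is analytic near $\lambda=0$ and in a sector around the
positive axis.

(b) \textit{Asymptotics.} Let $\lambda\to\infty$ with
$|\arg(-\lambda)|\le\pi-\epsilon$. Put $k=\sqrt{-\lambda}$, and define $y_0$ by
$|k|e^{y_0}=x_0$ with $x_0$ large and fixed. On $y\le y_0$ the term
$e^{(2M+2)y}$ is a vanishing perturbation, so
$\psi=\Gamma(1+s)(2/k)^s\,(I_s(ke^y)+o(1))$.

On $y\ge y_0$ we have $\re\sqrt P>0$, $|P|\asymp e^{2y}(e^{2My}+|\lambda|)$ and
$|P'|+|P''|=O(|P|)$. The Liouville--Green error \cite[Ch.~6]{Ol} is thus of the
order of $\int_{y_0}^\infty|P|^{-1/2}dy=O(1/x_0)$, and
$$
\chi_0=P^{-1/4}\exp\Bigl(\Omega-\int_{-\infty}^y\!\sqrt P\Bigr)(1+O(1/x_0)),
\qquad
\Omega=\lim_{y\to\infty}\Bigl(\int_{-\infty}^y\!\sqrt P-\Xi(y)\Bigr).
$$
Both approximations can be differentiated. Taking the Wronskian at $y_0$ and then
letting $x_0\to\infty$, we get
\begin{equation}\label{Das}
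D(\lambda)=\mathrm{const}\cdot(-\lambda)^{-s/2}e^{\Omega(\lambda)}\,\mathcal F,
\qquad\mathcal F\to1 .
\end{equation}
For noninteger $\mu$ a beta integral gives
$\Omega=b(-\lambda)^\mu/(2\sin\pi\mu)+r(\lambda)$. The polynomials then cancel
in (\ref{Z0}), and we are left with
\begin{equation}\label{ZF}
Z_0=e^\tau-\pi s
-i\log\frac{\mathcal F(\lambda e^{2i\gamma})}{\mathcal F(\lambda e^{-2i\gamma})}.
\end{equation}
By continuity this holds for integer $\mu$ as well.

(c) \textit{Regularity.} For $\lambda\ge0$ and real $y$, the flux
$\mathcal T=\im(\bar\chi_+\chi_+')$ does not depend on $y$. Comparing Wronskians
gives $\chi_+-\chi_-=-i\mathcal T\chi_0$, and so
\begin{equation}\label{TQ}
1+e^{iZ_0}=-i\,\mathcal TD/W[\chi_+,\psi].
\end{equation}
I claim that $\mathcal T>0$. The argument integrates the equation along a
complex line, as is customary for PT-symmetric oscillators \cite{Sh}.

For $s=0$ write $\chi_+=\alpha+\beta y+o(1)$ at $-\infty$, so that
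$\mathcal T=\im\bar\alpha\beta$. Choose $\phi$ with
$\eta/2<\phi<\min(\eta,\pi/2)$. On the line $\im y=\phi$ the solution $\chi_+$
decays at $+\infty$, and $\im P<0$. Integrating
$(\im\bar\chi_+\chi_+')'=\im P\,|\chi_+|^2$ along this line gives
$$
\mathcal T=\phi|\beta|^2-\int\im P\,|\chi_+|^2>0 .
$$

For $s=\frac12$ the function $u(x)=x^{1/2}\chi_+(\log x)$ satisfies
$u''=(x^{2M}-\lambda)u$, and $\mathcal T=\im\bar uu'(0)$. It decays on the ray
$\arg x=\phi$ with $\phi=\pi/(2M+1)<\pi$. Multiplying the equation by $\bar u$
and integrating over this ray with respect to $|x|$, we find
$$
\bar uu'(0)=-e^{-i\phi}\!\int|u'|^2+\int|x|^{2M}|u|^2+\lambda e^{i\phi}\!\int|u|^2 .
$$
The imaginary part is again positive, and the claim follows.

By (\ref{TQ}), $Z_0$ is an odd multiple of $\pi$ exactly at the $\lambda_j$. At
such a point $\psi=\alpha_j\chi_0$ and $W[\chi_+,\psi]=-2\alpha_j$.
Differentiating (\ref{TQ}) there gives
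$dZ_0/d\lambda=\frac12\mathcal T\int\chi_0^2e^{2y}dy>0$. Since $2s\eta<\pi$, the
function $Z_0$ is regular.

(d) \textit{The integral equation.} Let $\mu$ be noninteger, and put
$R=Z_0-e^\tau$. The number of zeros of $D$ below $x$ is $bx^\mu/2\pi+w(x)$,
where $w=(R-S_0)/2\pi$ is bounded and is $O(x^\mu)$ at the origin. Hadamard's
factorization, with $l=\lfloor\mu\rfloor$, gives
\begin{align*}
\log D&=\text{polynomial}
-\lambda^{l+1}\int_0^\infty\frac{bx^\mu/2\pi+w(x)}{x^{l+1}(x-\lambda)}\,dx\\
&=\text{polynomial}+\mathrm{const}\cdot(-\lambda)^\mu
-\int_0^\infty\frac{\lambda\,w(x)\,dx}{x(x-\lambda)}.
\end{align*}
In (\ref{Z0}) the last term contributes $-\kappa*(R-S_0)$ to $Z_0$. So
$R+\kappa*(R-S_0)$ is a polynomial in $\lambda$ plus a multiple of
$\lambda^\mu$. It is also bounded, so it is a constant. Letting
$\tau\to-\infty$ we obtain
\begin{equation}\label{R}
R+\kappa*(R-S_0)=-2s\eta .
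\end{equation}
Applying $1-K*$ and using $1-\hat K(0)=\pi/2\eta$ gives (\ref{kink}). Integer
$\mu$ follows by continuity. For $M>1$ the convolution $\kappa*e^\tau$ converges
and equals $-e^\tau$. Then (\ref{R}) reads $Z_0=-2s\eta-\kappa*(Z_0-S_0)$, and
its derivative is the last assertion of the lemma. $\square$

\bigskip
\textbf{Then} we linearize around the kink. Since $S$ jumps, we first move the
integrals off the real axis. Fix a compact interval $I\subset(0,\pi)$ with
$\pi/2$ and $\eta_0$ in its interior. All constants below can be chosen
uniformly on $I$. Take $\delta_0<1$ so small that the stated properties of $K$
hold for $|\im t|\le2\delta_0$. Put $C_0=1+\sup|Z_0-e^\tau+\pi s|$, the supremum
being over the strip, and choose $T$ with $e^T>16C_0/\delta_0$.

By Cauchy's estimate, $\re Z_0'>0$ for $\re\tau\ge T$, $|\im\tau|\le\delta_0/2$.
By regularity there is $c_1>0$ such that at every real $\tau\le T$ either
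$1+\cos Z_0>c_1$ or $Z_0'>c_1$. For small $\delta$, the corresponding inequality
$\re(1+e^{\pm iZ_0})>c_1/2$ or $\re Z_0'>c_1/2$ persists on the segment from
$\tau-i\delta$ to $\tau+i\delta$. Where $\re Z_0'>0$ on this segment, we have
$|e^{\pm iZ_0(\tau\pm iy)}|<1$ for $0<y\le\delta$. Hence $Z=Z_0$ satisfies
\begin{equation}\label{star}
\re\bigl(1+e^{\pm iZ(\tau\pm iy)}\bigr)>0\qquad(\tau\in\mathbb R,\ 0<y\le\delta).
\end{equation}

Put $c=\frac14\sin\delta$. Let $X$ be the Banach space of pairs
$\ell=(\ell_+,\ell_-)$ of measurable functions on $\mathbb R$, with norm
$\sup_{\pm,\tau}e^{ce^\tau}|\ell_\pm(\tau)|$. For $f$ analytic in the strip
define
\begin{gather*}
\langle f,\ell\rangle=\sum_\pm\mp i\int f(\tau\pm i\delta)\,\ell_\pm(\tau)\,d\tau,\\
\K\ell(\tau)=\langle K(\tau-\cdot),\ell\rangle,\qquad
J_a(\ell)=\langle e^{a\tau},\ell\rangle\quad(\re a>0).
\end{gather*}
The function $\K\ell$ is bounded in the strip $|\im\tau|\le\delta_0$ and decays
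exponentially at $+\infty$.

Suppose that a regular $Z$ satisfies (\ref{star}), and take
$\ell_\pm=\log(1+e^{\pm iZ(\tau\pm i\delta)})$. For exponentially decaying $f$
the two contours can be pushed back to the real axis. Since
$S=2\im\log(1+e^{iZ})$ there, this gives
\begin{equation}\label{push}
\langle f,\ell\rangle=\int fS\,d\tau .
\end{equation}
In particular the pair $\ell_0\in X$ built from $Z_0$ is a fixed point of the map
$$
\Phi_\infty(\ell)_\pm=\log\bigl(1+e^{\pm iZ_\infty[\ell](\tau\pm i\delta)}\bigr),
\qquad Z_\infty[\ell]=e^\tau-\pi s+\K\ell .
$$
By Lemma 2, $\ell_0$ depends continuously on $\eta$. The derivative of
$\Phi_\infty$ at $\ell_0$ is $m\K$, where $mg$ denotes the pair
$m_\pm(\tau)\,g(\tau\pm i\delta)$ and
$m_\pm(\tau)=\pm i/(1+e^{\mp iZ_0(\tau\pm i\delta)})$.

\medskip\noindent\textbf{Lemma 3.} \textit{The operator $1-m\K$ is invertible
on $X$.}

\medskip\noindent\textit{Proof.} Since $m_\pm=O(e^{-4ce^\tau})$, the operator
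$m\K$ maps $L^\infty(\mathbb R)^2$ into $X$. It is therefore enough to work in
$L^\infty(\mathbb R)^2$.

Replace $m$ by its limit at $-\infty$ on $\tau<0$, and by zero on $\tau>0$. The
difference tends to zero at both ends, so by the Arzel\`a--Ascoli theorem this
changes $m\K$ by a compact operator. The new operator is block triangular. One
diagonal block is the identity, and the other is a $2\times2$ Wiener--Hopf
operator on $\tau<0$ with integrable kernel. Its symbol is the identity minus a
matrix of rank one. The trace of that matrix is
$(-im_++im_-)\hat K=\hat K$, so the determinant of the symbol is $1-\hat K>0$.
By the theorem of Gohberg and Krein \cite{GK}, such an operator is Fredholm on
$L^\infty$ when the determinant does not vanish, and its index is given by the
winding number. So $1-m\K$ has index zero, and it remains to show that its kernel
is trivial.

Let $h=m\K h$ and $g=\K h$, so that $g=\K(mg)$. Push the contours to the real
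axis and collect the residues at the points $\tau_j$. This gives
$$
g=K*g-2\pi\sum_jK(\tau-\tau_j)\,u_j,\qquad u_j=g(\tau_j)/Z_0'(\tau_j).
$$
We have $Z_0'(\tau_j)\asymp e^{\tau_j}\asymp j$, and $g$ decays exponentially,
so $\sum|u_j|<\infty$. Applying $1+\kappa*$ gives
$g=-\sum_k\theta'(\tau-\tau_k)u_k$, and in particular
$$
Z_0'(\tau_j)\,u_j+\sum_k\theta'(\tau_j-\tau_k)\,u_k=0 .
$$
For $M\le1$, multiply by $\bar u_j$ and sum over $j$. The kernel $\theta'$ is
positive semidefinite and $Z_0'(\tau_j)>0$, so $u=0$. For $M>1$, Lemma 2 turns
the equation into $\sum_k|\theta'(\tau_j-\tau_k)|(u_j-u_k)=0$ (the same
averaging structure is used in \cite{Av}). As $u_j\to0$, the maximum principle
gives $u=0$. In both cases $g=0$ and $h=0$. $\square$

\bigskip
\textbf{Next} we join the kink to its mirror image and prove Theorem 1. Define
\begin{gather*}
Z_N[\ell](\tau)=2N\arctan\frac{e^\tau}{2N}-\pi s+\K\ell(\tau)-\K\ell(2L-\tau),\\
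\Phi_N(\ell)_\pm=\mathbf 1_{\tau\le L}\,
\log\bigl(1+e^{\pm iZ_N[\ell](\tau\pm i\delta)}\bigr).
\end{gather*}
Let $\eta$ range over a small complex disc around a point of $I$, and let $\ell$
range over a small ball around $\ell_0$, so that $|\K\ell|\le C_0$. On any fixed
half-strip $\re\tau\le T'$, the function $Z_N[\ell]$ converges uniformly to
$Z_\infty[\ell]$, which is as close to $Z_0$ as we wish. Also
$\im\arctan x\ge\frac12\im x$ in the upper half of the unit disc, and therefore
\begin{equation}\label{low}
\pm\im Z_N[\ell](\tau\pm i\delta)\ge2ce^\tau-2C_0\qquad(\tau\le L).
\end{equation}
It follows that for large $N$ the $\Phi_N$ are holomorphic maps of $(\eta,\ell)$
into $X$, and that they converge uniformly to $\Phi_\infty$. By Cauchy's estimate
their derivatives converge too.

By Lemma 3, on a smaller disc and ball the map
$\ell\mapsto\ell-(1-m\K)^{-1}(\ell-\Phi_N(\ell))$ is a contraction, uniformly for
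$N_0\le N\le\infty$. Thus $\Phi_N$ has a unique fixed point $\ell_N(\eta)$ in
the ball. It is holomorphic in $\eta$, and for all $\ell$ in the ball
\begin{equation}\label{stab}
\|\ell-\ell_N\|\le\mathrm{const}\cdot\|\ell-\Phi_N(\ell)\| .
\end{equation}
For real $\eta$, uniqueness has three consequences. The fixed point
$\ell_\infty(\eta)$ equals $\ell_0(\eta)$. The two components of $\ell_N$ are
complex conjugate. For large $N$, the local solutions fit together into one
continuous family on $I$.

Let $\eta\in I$ and $Z=Z_N[\ell_N]$. By construction $Z$ is real on the real axis
and $Z(\tau)+Z(2L-\tau)=2\pi n$. It is uniformly close to $Z_0$ for
$\re\tau\le T+1$. For $T\le\re\tau\le L$ and $|\im\tau|\le\delta$ we have
$\re Z'\ge\frac14e^{\re\tau}-4C_0/\delta_0>0$. So the argument that gave
(\ref{star}) shows that $Z$ is regular and satisfies (\ref{star}), first for
$\tau\le L$ and then everywhere by symmetry.

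Again by symmetry, the term $-\K\ell_N(2L-\tau)$ is exactly the contribution of
the half-lines $\tau>L$ to the contour form of $K*S$. By (\ref{push}), $Z$ solves
(\ref{NLIE}) in the variable $t=\tau-L$. Lemma 1 now provides an eigenvalue of
$H$ that is continuous in $\eta\in I$. At $\eta=\pi/2$ we have $\theta=0$, and
(\ref{BE}) describes the filled Fermi sea. The lowest level of the sector is
simple throughout $I$, so by the continuity argument of Yang and Yang \cite{YY}
our eigenvalue is $E_N$ on all of $I$. Formula (\ref{En}) becomes
\begin{equation}\label{G}
E_N-Ne_\infty=\frac v\pi\Bigl\langle\frac{\sinh(\tau-L)}{\cosh^2(\tau-L)},
\ell_N\Bigr\rangle
\sim-\frac v{\pi N}\sum_{j\ge0}\frac{(-1)^j(2j+1)}{(2N)^{2j}}\,J_{2j+1}(\ell_N).
\end{equation}
The middle expression continues the left side holomorphically to a disc around
$\eta_0$ that does not depend on $N$. The series is asymptotic, uniformly on that
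disc.

It remains to expand $\ell_N$. Take $A>(B+1)/2$ different from all the exponents
$a$ at $\eta_0$. Let $\eta$ lie on a small circle around $\eta_0$, so that the
two families in (\ref{tail}) do not meet below $A$. For $\re\tau\le L$,
\begin{equation}\label{pert}
Z_N[\ell]-Z_\infty[\ell]=
\sum_{1\le j<A}\frac{(-1)^je^{(2j+1)\tau}}{(2j+1)(2N)^{2j}}
-\sum_{\re a<A}\frac{k_aJ_a(\ell)}{(2N)^{2a}}\,e^{a\tau}+\dots,
\end{equation}
with remainder $O(N^{-2A}(1+|e^{\tau}|^{2A+1}))$. Only powers of $N^{-2}$ and
$N^{-4M}$ occur here.

Insert a formal series $\sum\ell_{jk}N^{-2j-4Mk}$, with $\ell_{00}=\ell_\infty$,
into $\ell=\Phi_N(\ell)$. Drop the cutoff at $L$ and treat $N^{-2}$ and $N^{-4M}$
as independent variables. At each order, $(1-m\K)\ell_{jk}$ is expressed through
lower orders. The expression is a finite sum of derivatives of
$\log(1+e^{\pm iZ})$ with respect to $Z$, taken at the kink and multiplied by
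functions of at most exponential growth. So it belongs to $X$, and Lemma 3
determines $\ell_{jk}\in X$. These coefficients are holomorphic in $\eta$ except
at the poles of the $k_a$.

Let $\ell^B$ be the sum over $2j+4M_0k\le B$. For $\tau\le L$, apply Taylor's
formula to the logarithm on the segment from $Z_\infty[\ell_\infty]$ to
$Z_N[\ell^B]$. The bound (\ref{low}) holds on the whole segment, so every
derivative of the logarithm is $O(e^{-2ce^\tau})$. In the norm of $X$ this
absorbs any power of $e^\tau$. The part of $\ell^B$ with $\tau>L$ has norm
$O(e^{-cN})$. If the circle is small, all omitted exponents have real part at
least $B+\epsilon$. Hence $\|\ell^B-\Phi_N(\ell^B)\|=O(N^{-B-\epsilon})$, and by
(\ref{stab}) the same bound holds for $\|\ell^B-\ell_N\|$. Substitution into
(\ref{G}) defines the $c_{jk}$ and proves (\ref{main}) on the circle.

Now $E_N-Ne_\infty$ is holomorphic inside the circle. So for each $l\ge0$ the
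integral $\oint(\eta-\eta_0)^lF_N\,d\eta$ is $O(N^{-1-B-\epsilon})$. But it is a
finite combination of terms $N^{-1-\beta}(\log N)^{l'}$ with $\beta\le B$, so it
must vanish. Thus $F_N$ has no pole at $\eta_0$. The maximum principle extends
(\ref{main}) to the disc, and Cauchy's formula allows us to differentiate it. The
$c_{jk}$ do not depend on our choices, because at irrational $M$ they are fixed
by (\ref{main}). Theorem 1 is proved. $\square$

\bigskip
\textbf{Lastly} we compute the leading coefficients. Write $J_a=J_a(\ell_0)$. To
first order, adding $e^{a\tau}$ to $Z_\infty[\ell]$ changes $\ell_0$ by
$h_a=mg_a$, where $g_a=e^{a\tau}+\K h_a$. Differentiating the kink equation in
$\tau$ shows that $h_1=\ell_0'$, which is integrable. Clearly
$\langle g_1,h_a\rangle=\langle g_a,h_1\rangle$. Since $K$ is even, also
$\langle\K h_1,h_a\rangle=\langle\K h_a,h_1\rangle$. Subtracting, we find
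$$
J_1(h_a)=\langle e^{a\tau},\ell_0'\rangle=-aJ_a .
$$
By (\ref{pert}), to first order in $N^{-2}$ and $N^{-4M}$,
\begin{equation}\label{J1N}
J_1(\ell_N)=J_1+\frac{J_3+k_1J_1^2}{4N^2}
+\frac{2Mk_{2M}J_{2M}^2}{(2N)^{4M}}+\dots
\end{equation}

The numbers $J_1$, $J_3$ and $J_{2M}$ are analytic in $\eta$, because
$\ell_0=\ell_\infty$ is. We may therefore compute each of them on a convenient
interval of $M$. Assume $M>1/2$ from now on.

For $\lambda<0$, a shift of $y$ turns $P$ into $\xi^2P_1$, where
$\xi=(-\lambda)^\mu$ and $P_1=e^{2y}(1+e^{2My})$. The Liouville substitution
$z=\int_{-\infty}^y\sqrt{P_1}$, $\varphi=P_1^{-1/4}u$ then gives
$u_{zz}=(\xi^2+U)u$, with
$$
P_1U=s^2-\tfrac14+M(M-\tfrac12)\rho-\tfrac54M^2\rho^2,\qquad
\rho=\frac{e^{2My}}{1+e^{2My}} .
$$
Put $U_0=(s^2-\frac14)/z^2$ and $V=U-U_0$. Then $V=O(z^{-2})$ at infinity, and
$$
V\sim V_0z^{2M-2}\quad(z\to0),\qquad V_0=\frac{2M(M^2-s^2)}{2M+1}.
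$$
The factor $\mathcal F$ in (\ref{Das}) is the Jost function of $V$ relative to
$U_0$. By the Jost--Pais formula \cite{JP}, for $\re\xi>0$ it is the Fredholm
determinant
$$
\mathcal F=\det(1+VG),\qquad G(z,z')=\sqrt{zz'}\,I_s(\xi z_<)K_s(\xi z_>),
$$
where $I_s$ and $K_s$ are the modified Bessel functions. In closed subsectors of
$\re\xi>0$ we have $G=O(|\xi|^{-1}e^{-\re\xi\,|z-z'|})$. For large $x$ in such a
sector, $xI_s(x)K_s(x)=\frac12-(s^2-\frac14)/4x^2+O(x^{-4})$. We expand
$\log\mathcal F$ in traces of powers of $VG$.

Let $M>3$. The operator $|V|^{1/2}G|V|^{1/2}$ has norm $O(\xi^{-2})$ and squared
Hilbert--Schmidt norm $O(\xi^{-3})$. So the third and higher traces are
$O(\xi^{-5})$. Dominated convergence in the first two gives
$\log\mathcal F=f_1\xi^{-1}+f_3\xi^{-3}+o(\xi^{-3})$, where
$$
f_1=\frac12\int_0^\infty(U-U_0)\,dz,\qquad
f_3=-\frac18\int_0^\infty(U^2-U_0^2)\,dz .
$$
The subtractions amount to taking finite parts at $z=0$. These are given by
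$$
\mathrm{f.p.}\int\rho^lP_1^{-a/2}dy=
\frac{\Gamma(l-\frac a{2M})\,\Gamma(a\mu)}{2M\,\Gamma(l+\frac a2)},
$$
with $a=1$ and $a=3$. The result is
\begin{gather*}
f_1=\frac{\Gamma(-\frac1{2M})\Gamma(\mu)}{4M\sqrt\pi}\Bigl(s^2-\frac{M+1}6\Bigr),
\qquad
f_3=-\frac{\Gamma(-\frac3{2M})\Gamma(3\mu)}{8M\sqrt\pi}\,Y,\\
Y=s^4-(M+1)s^2-\tfrac1{60}(M+1)(M-3)(4M+3).
\end{gather*}

Now let $\frac12<M<1$. Since $V$ is integrable, the second and higher traces are
$O(\xi^{-2})$. The first trace gives
$\log\mathcal F=f_1\xi^{-1}+f_{2M}\xi^{-2M}+o(\xi^{-2M})$. By the Mellin
transform of $I_sK_s$,
$$
f_{2M}=V_0\int_0^\infty\bigl(xI_sK_s-\tfrac12\bigr)x^{2M-2}dx
=\frac{\Gamma(1+M)\,\Gamma(-\frac12-M)\,\Gamma(1+M+s)}{4\sqrt\pi\,\Gamma(s-M)} .
$$

In (\ref{ZF}) the two arguments correspond to $\xi=b^{-1}e^{\tau\pm i\pi(1-\mu)}$,
and $\re\xi>0$ because $M>1/2$. On the other hand, (\ref{kink}) and (\ref{tail})
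give $Z_0\sim e^\tau-\pi s+\sum_ak_aJ_ae^{-a\tau}$. Comparing the two expansions,
we get $k_aJ_a=2f_ab^a\sin\pi a(\mu-1)$. Hence, for all $M>0$,
\begin{equation}\label{J}
\begin{gathered}
J_1=\frac{\pi^2}6-\pi\eta s^2,\qquad
J_3=-\frac{\pi^{3/2}b^3\,\Gamma(3\mu)}{4M\,\Gamma(3\mu-\frac12)}\,Y,\\
J_{2M}=-\frac{\pi^{3/2}b^{2M}\,\Gamma(M)\,\Gamma(1+M+s)}
{2\,\Gamma(M+\frac32)\,\Gamma(s-M)} .
\end{gathered}
\end{equation}
Inserting (\ref{J1N}) into (\ref{G}), we reach \textbf{the explicit answer}:
\begin{equation}\label{c}
\begin{gathered}
c_{00}=-\frac v\pi J_1,\qquad
c_{10}=\frac v{4\pi^2}\Bigl(2\pi J_3+J_1^2\cot\frac\pi{2M}\Bigr),\\
c_{01}=-\frac{2vM^2}{\pi^2\,2^{4M}}\,J_{2M}^2\tan\pi M .
\end{gathered}
\end{equation}
These values agree with formulas (4.2)--(4.4) of \cite{L} at zero twist, with
$\beta^2=\eta/\pi$. Those formulas were proposed for even $N$, and we see that
they also hold for odd $N$ with $s=\frac12$.

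By (\ref{HF}), \textbf{the correlator} has the complete expansion
\begin{equation}\label{C}
C^\parallel\sim\frac1{\sin\eta}\Bigl\{e_\infty'(\eta)+\sum_{j,k\ge0}
\Bigl(c_{jk}'(\eta)+\frac{4\pi k}{\eta^2}\,c_{jk}(\eta)\log N\Bigr)
N^{-2-2j-4Mk}\Bigr\},
\end{equation}
and $C^\perp$ follows from the second formula in (\ref{HF}). At rational $M$ one
adds the terms whose exponents coincide and then takes the limit.

\bigskip
Let us return to $\Delta=-1/2$, where $M=\frac12$ and $v=3\sqrt3$. Here the terms
with $c_{10}$ and $c_{01}$ have the same exponent.

\textbf{For odd $N$} all three numbers (\ref{J}) vanish. Their derivatives with
respect to $M$ are $\dot J_1=\pi^2/9$, $\dot J_{2M}=2\pi^2/3$ and
$\dot J_3=-35\pi^2/324$. The $N^{-2}$ term of (\ref{C}) is $3/(2N^2)$. The
$N^{-4}$ term is proportional to
$$
4\pi^2\dot J_3+\dot J_{2M}^2-\dot J_1^2=\frac{\pi^4}{81}(-35+36-1)=0 .
$$
Both facts agree with (\ref{Str}), which is an independent check of (\ref{J})
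and (\ref{c}).

\textbf{For even $N$} the coefficient $c_{01}$ has a simple pole in $M$ with
residue $\sqrt3\,\pi/96$, and $c_{10}$ has the opposite residue. Expanding
$N^{-4M}$ around $M=\frac12$, and using $dM/d\eta=-9/(4\pi)$, we get
\begin{align*}
E_N&=-\frac{3N}2-\frac{\sqrt3\,\pi}{2N}-\frac{\sqrt3\,\pi}{24}\frac{\log N}{N^3}
+O\Bigl(\frac1{N^3}\Bigr),\\
C^\parallel&=-\frac12-\Bigl(3-\frac\pi{\sqrt3}\Bigr)\frac1{N^2}
-\frac38\frac{\log^2N}{N^4}+O\Bigl(\frac{\log N}{N^4}\Bigr),\\
C^\perp&=\frac58+\Bigl(\frac\pi{\sqrt3}-\frac34\Bigr)\frac1{N^2}
-\frac3{32}\frac{\log^2N}{N^4}+O\Bigl(\frac{\log N}{N^4}\Bigr).
\end{align*}

The same coefficients show that \textbf{Stroganov's case stands alone}.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $-1<\Delta<1$. Suppose that for
some constants $A,A'$ we have $E_N=AN+A'/N$ for infinitely many $N$. This is so,
in particular, if $C^\parallel$ and $C^\perp$ are both linear in $N^{-2}$ along
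these $N$. Then $\Delta=-1/2$, and all but finitely many of these $N$ are odd.}

\medskip\noindent\textit{Proof.} Take infinitely many such $N$ of one parity. All
terms of (\ref{main}) beyond $c_{00}/N$ must then vanish.

If $2M$ is not an integer, the power $N^{-1-4M}$ comes from $c_{01}$ alone, and
$c_{01}\ne0$. If $M$ is half an odd integer and $s=0$, then $c_{01}$ has a pole,
which leaves a nonzero term $N^{-1-4M}\log N$. So these cases are excluded.

Apart from $M=s=\frac12$, all remaining cases have $M\ge1$. The power $N^{-3}$
then comes from $c_{10}$ alone, and it is enough to show that $c_{10}\neq0$. Note
that $Y=-(2M-1)(2M-3)(4M+3)/240$ for $s=\frac12$.

At $M=1$ the cotangent in (\ref{c}) vanishes, and $Y\ne0$ for both values of $s$.
For $s=\frac12$, $M\ge\frac32$, and for $s=0$, $M\ge3$, we have $J_3\ge0$ and
$J_1^2\cot\frac\pi{2M}>0$. There remains $s=0$, $M=2$. Here $Y=\frac{11}{20}$,
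$b=2\int_0^1\sqrt{1-x^4}\,dx>\frac\pi2$ and $\Gamma(\frac94)>\Gamma(\frac74)$, so
$J_3<-1$. Since $J_1^2=\pi^4/36<3$, we get $c_{10}<0$. $\square$

\bigskip
Several questions remain open. The series obtained here are asymptotic. I do not
claim that they converge, and the estimates are not uniform as $\Delta\to\pm1$.
The coefficients after (\ref{c}) are determined by the recursion for $\ell_{jk}$,
but I have not evaluated them.

One would also like to treat twisted chains and higher values of $S^z$, which
Lukyanov's formula covers. There the flux $\mathcal T$ can change sign, and the
construction of the kink would have to take its zeros into account.

Finally, it would be interesting to expand correlators at larger distances in the
same way. The results of \cite{NCC,Ca} for odd chains at $\Delta=-1/2$ would then
play the part that (\ref{Str}) played here.

\end{document}
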